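# Sharp threshold for the nonlinear stability of the de Sitter spacetime in Hořava-Lifshitz theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonlinear perturbations of the de Sitter spacetime are studied in Hořava-Lifshitz theory with projectability and without detailed balance. The spatial sections are tori, all terms up to sixth order in spatial derivatives are kept, and no symmetry is assumed. In the ghost-free range $\xi<0$, it is proved that the radius of stability in high Sobolev norms is comparable to $(|\xi|\ln|\xi|^{-1})^{2/3}$ as the coupling $\xi$ approaches its relativistic value $0$. Below a small multiple of this size, all perturbations evolve globally and the expansion tends to that of de Sitter. At a large multiple, some perturbations fail to stay in a fixed neighborhood of de Sitter even for a short time.

## I. INTRODUCTION

Hořava proposed to make gravity renormalizable by giving up Lorentz invariance at short distances [1]. In the projectable version of the Hořava-Lifshitz (HL) theory, the lapse $N$ depends only on time, and this version is perturbatively renormalizable [2]. Its most general parity-preserving action, without detailed balance, is [3]

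$$S=\zeta^2\int dt\,d^3x\,N\sqrt g\,\big[K_{ij}K^{ij}-(1-\xi)K^2-\mathcal L_V\big],\tag{1.1}$$

$$\begin{aligned}\mathcal L_V={}&2\Lambda-R+\zeta^{-2}\big(g_2R^2+g_3R_{ij}R^{ij}\big)\\&+\zeta^{-4}\big(g_4R^3+g_5RR_{ij}R^{ij}+g_6R^i_jR^j_kR^k_i+g_7R\nabla^2R+g_8\nabla_iR_{jk}\nabla^iR^{jk}\big),\end{aligned}\tag{1.2}$$

where $K_{ij}=(\dot g_{ij}-\nabla_iN_j-\nabla_jN_i)/2N$. General relativity (GR) has $\xi=0$.

The theory contains a spin-0 graviton with infrared sound speed $c_\psi^2=\xi/(2-3\xi)$. On Minkowski space it is a ghost for $0<\xi<2/3$ and has a gradient instability for $\xi<0$ [4,5]. Huang, Wang and Wu showed that on de Sitter space each linear scalar mode stays finite in the infrared limit, whatever the value of $\xi$ [6]. Wang and Wu extended the linear analysis to the higher-derivative terms [7].

To hide the instability behind the expansion, $|\xi|$ must be very small [8,9]. The usual perturbative expansion then fails once the amplitude exceeds $|\xi|$ [5,11]. A Vainshtein mechanism has been proposed to make the limit $\xi\to0^-$ smooth nevertheless. It has been exhibited for static spherical configurations [8] and in the superhorizon gradient expansion [10,11]. A recent negative search for static end states of the instability has returned attention to this scenario [12]. These works leave open how large a general perturbation of de Sitter may be when $|\xi|$ is small.

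In this paper we answer that question up to a constant factor. We assume

$$\xi<0,\qquad g_8>0,\qquad 3g_8-8g_7>0,\tag{1.3}$$

which says that both gravitons have positive energy at short wavelengths. The other $g_I$ are arbitrary. With

$$\delta=-c_\psi^2=\frac{|\xi|}{2-3\xi}\in\Big(0,\frac13\Big),\qquad \epsilon_*=\Big(\delta\ln\frac1\delta\Big)^{2/3},\tag{1.4}$$

the threshold amplitude is $\epsilon_*$. It is much larger than $|\xi|$, but it vanishes in the GR limit.

The exponent has a simple heuristic origin. On a weakly curved slice, a short scalar wave has $\omega^2\propto k^6[\delta+R_{ij}\hat k^i\hat k^j/2k^2]$. Negative Ricci curvature of size $\epsilon$ therefore destabilizes wavenumbers $k\sim(\epsilon/\delta)^{1/2}$, at a rate $\epsilon^{3/2}/\delta$. This rate must reach $\ln(1/\delta)$ to overcome the initial smallness of such waves in smooth data.

Section II reduces the nonlinear equations to Hamiltonian form and derives estimates uniform in $\xi$. Section III states and proves the result, and Section IV gives the conclusions.

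The dependence of the scalar kinetic term on curvature is known for non-flat Friedmann-Robertson-Walker (FRW) backgrounds. Misonoh, Fukushima and Miyashita found the resulting ghost in open universes [13] (see also [4]), and Lemma 2 below is an inhomogeneous counterpart of their formula. We also adapt four standard techniques: time-differentiated energies [14], high-order approximate solutions [15], interpolation against a growing top-order norm [16], and logarithmic convexity [17].

## II. NONLINEAR PERTURBATIONS IN FLAT FRW BACKGROUNDS

We consider the vacuum theory on a torus $\mathbb T^3$ and set $N=1$. The de Sitter solution is $g_{ij}=a^2I_{ij}$, where $I$ is the flat metric, $a=e^{Ht}$ and $3(2-3\xi)H^2=2\Lambda$. We keep $H$, $\zeta$ and the $g_I$ fixed as $\xi$ varies. We take $H=1$ and coordinates of period $2\pi$. Other choices only multiply the $V_n$ below by positive constants.

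Write $g=a^2\gamma$ and $K_{ij}=a^2(\gamma_{ij}+\chi_{ij})$. The terms of degree zero and one in $\chi$ in the kinetic part of (1.1) combine with $\Lambda$ into a total derivative. With $\pi^{ij}=\sqrt\gamma\,[\chi^{ij}-(1-\xi)\gamma^{ij}\,\mathrm{tr}\chi]$, the action becomes

$$S=\zeta^2\int dt\,a^3\big[\langle\pi,\dot\gamma\rangle+2\langle N^i,\mathcal C_i\rangle-\mathcal H\big],\qquad \mathcal C_i=\partial_j(\gamma_{ik}\pi^{jk})-\tfrac12\pi^{jk}\partial_i\gamma_{jk},\tag{2.1}$$

$$\mathcal H=\mathcal T+\sum_{n=1}^3a^{-2n}V_n(\gamma),\qquad \mathcal T=\int\frac{d^3x}{\sqrt\gamma}\Big[\pi^{ij}\pi_{ij}-\frac{1-\delta}2(\mathrm{tr}\,\pi)^2\Big].\tag{2.2}$$

Here $\langle\,,\rangle$ is the flat $L^2$ pairing, and $V_n$ is the integral of the terms of (1.2) with $2n$ derivatives, evaluated on $\gamma$.

We choose the gauge $\gamma=I+q$ with $\partial_jq_{ij}=0$. By the slice theorem [18], any metric sufficiently close to $I$ can be put in this form. Let $p$ be the transverse part of $\pi$, and let $(\mathsf DY)_{ij}=\partial_iY_j+\partial_jY_i$. The nonzero Fourier modes of $\mathcal C_i$ vanish exactly when

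$$\pi=p-\mathsf S(q,\pi),\qquad \mathsf S(u,\pi)=\mathsf D(\mathrm{div}\,\mathsf D)^{-1}\big[\partial_j(u_{ik}\pi^{jk})-\tfrac12\pi^{jk}\partial_iu_{jk}\big],\tag{2.3}$$

where the inverse is taken to be zero on constants. For small $q$, a Neumann series gives a unique solution $\pi=P(q)p$. Substitution in (2.2) defines $\mathcal H(t,z)$ for $z=(q,p)$, and the reduced action gives

$$Dz=J\mathcal H'(z),\qquad Dz\equiv(\dot q,\dot p+3p),\qquad J(F_q,F_p)\equiv(F_p,-F_q).\tag{2.4}$$

Primes on $\mathcal H$ denote derivatives in $z$. The zero mode of $\mathcal C_i$ and the global Hamiltonian constraint read

$$\langle p,\partial_iq\rangle=0,\qquad 2\langle I+q,p\rangle+\mathcal H=0.\tag{2.5}$$

Multiplied by $a^3$, these expressions are the conserved momentum and energy. We call initial data *admissible* if they satisfy (2.5).

Admissible solutions of (2.4) solve all the field equations. Indeed, varying the longitudinal part of $\pi$ determines the shift, through the adjoint Neumann series. The equation for $\dot\gamma$ and the transverse part of the equation for $\dot\pi$ then follow from (2.4). The residual of the latter equation is thus longitudinal. By the Noether identity for spatial diffeomorphisms, it also satisfies the momentum constraint. It therefore equals $P(q)0=0$.

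For a pair $v=(v_q,v_p)$ and a dual pair $F$, we use the norms

$$|v|_s=\|v_q\|_{H^s}+a\|v_p\|_{H^s},\qquad \|v\|_Y^2=\|v_q\|_3^2+\|v_p\|^2,\qquad \|F\|_*^2=\|F_q\|_{-3}^2+\|F_p\|^2,$$

where $\|\cdot\|$ is the $L^2$ norm and $\|u\|_\sigma=\|(1-a^{-2}\partial^2)^{\sigma/2}u\|$. Note that

$$\frac{d}{dt}|v|_s\le|Dv|_s,\qquad \|F\|_*\le|JF|_0.\tag{2.6}$$

No constant below depends on $\xi$, on $t\ge0$, or on the amplitude $\epsilon$. The constants $c_0,C_0,C_1$ depend only on $\zeta$ and the $g_I$. Constants written $C$ or $O(\cdot)$ may also depend on the number of derivatives and on the bound $A_0$ introduced below.

**Lemma 1.** *Let $|z|_{10}$ be small, and let $\mathcal M=\partial_t^l\mathcal H^{(n+2)}(z)[u_1,\dots,u_n,\cdot,\cdot]$ with $n,l\ge0$. Then*

$$\|\mathcal Mv\|_*\le C\|v\|_Y\prod_i|u_i|_{10},\qquad |J\mathcal Mv|_0\le Ca^{-1}|v|_6\prod_i|u_i|_{10}.\tag{2.7}$$

*Moreover, $\mathcal H'(0)=0$. For $s\ge10$, the map $J\mathcal H'$ is smooth from a small ball of $|\cdot|_{s+6}$ to $|\cdot|_s$, and each of its derivatives in $z$ and $t$ has norm at most $Ca^{-1}$.*

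*Proof.* The functional $V_n$ is local and has $2n$ derivatives. After integration by parts, at most $n$ derivatives fall on each of the last two arguments, and $a^{-n}\|u\|_{H^n}\le C\|u\|_3$. This gives the first bound for the potential. The others follow from the Sobolev product rules and the factor $a^{-2n}$. The flat metric is critical for each $V_n$.

For the kinetic term, $\mathsf D(\mathrm{div}\,\mathsf D)^{-1}$ is a Fourier multiplier of order $-1$. Hence $\mathsf S$ is bounded from $H^s\times H^s$ to $H^s$ for $s\ge3$, and

$$\|\mathsf S(u,\pi)\|\le C\min\big(\|u\|_{H^3}\|\pi\|,\ \|u\|\,\|\pi\|_{H^3}\big),\qquad |\langle\mathsf S(u,\pi),\phi\rangle|\le C\|u\|_{H^1}\|\pi\|\,\|\phi\|_{H^3}.$$

The adjoint of $\mathsf S(u,\cdot)$ is bounded on $H^s$, $s\ge3$, by $C\|u\|_{H^{s+1}}$.

Now expand both factors $P(q)p$ in $\mathcal T$. The series and its derivatives converge for small $q$. In each term, a single rough argument needs only its $L^2$ norm. Two rough arguments cost one derivative when they meet inside the same $\mathsf S$, and none otherwise. That derivative falls on an argument of type $q$, so at least one smooth factor of type $p$ is then present. Each such factor supplies $a^{-1}$, and $a^{-1}\|u\|_{H^1}\le C\|u\|_1$. This gives the first bound.

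For the remaining bounds, count the factors of type $p$. The $p$-derivative of $\mathcal T$ has one and the $q$-derivative has two, which gives the stated power of $a$. ∎

Every transverse tensor splits orthogonally into transverse-traceless, constant and scalar parts,

$$p=p^{TT}+p^0+p^S,\qquad p^S_{ij}=f_{,ij}-I_{ij}\partial^2f,\qquad \|p^S\|^2=2\|\partial^2f\|^2.$$

Put $p^\sharp=p^{TT}+p^0$. The quadratic parts of $\mathcal T$ and $V_3$ are, respectively,

$$\|p^{TT}\|^2+\delta\|p^S\|^2+O(\|p^0\|^2),\qquad \frac{g_8\|\partial^3q^{TT}\|^2+(3g_8-8g_7)\|\partial^3q^S\|^2}{4\zeta^4}.\tag{2.8}$$

The scalar kinetic energy is only of order $\delta$, so its first correction matters. For transverse $u$, define

$$\mathcal R_u[f]=\int R'_{ij}[u]\,f_{,i}f_{,j}\,d^3x,\qquad R'_{ij}[u]=-\tfrac12\big(\partial^2u_{ij}+\partial_i\partial_j\mathrm{tr}\,u\big),$$

where $R'_{ij}$ is the linearized Ricci tensor.

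**Lemma 2.** *For transverse $u$ and $p$,*

$$\frac{d}{d\tau}\mathcal T(\tau u,p)\Big|_{\tau=0}=\mathcal R_u[f]+O\Big(\|u\|_{H^{10}}\big(\|p^\sharp\|\,\|p\|+\delta\|p\|^2\big)\Big).\tag{2.9}$$

*Proof.* By Lemma 1, and since $\mathcal T$ is affine in $\delta$, it suffices to treat $p=p^S$ and $\delta=0$. Let $\gamma=I+\tau u$, and put

$$\varpi=\pi/\sqrt\gamma,\qquad \Omega=\nabla\nabla f-\gamma\nabla^2f,\qquad \mathcal G(X,X')=\int\sqrt\gamma\,\big(X\cdot X'-\tfrac12\mathrm{tr}X\,\mathrm{tr}X'\big).$$

Then $\mathcal G(X,\Omega)=\int\sqrt\gamma\,X^{ij}\nabla_i\nabla_jf$ for every $X$. Bochner's formula gives $\mathcal G(\Omega,\Omega)=-\int\sqrt\gamma\,R^{ij}f_{,i}f_{,j}$. Consequently

$$\mathcal T=\mathcal G(\varpi-\Omega,\varpi-\Omega)-2\int\mathcal C_i\gamma^{ij}f_{,j}+\int\sqrt\gamma\,R^{ij}f_{,i}f_{,j}.$$

The first term is $O(\tau^2)$, because $\varpi=\Omega$ at $\tau=0$. So is the second, because $\mathcal C_i$ is a constant of order $\tau$ and $\int f_{,j}=0$. The third is $\tau\mathcal R_u[f]+O(\tau^2)$. ∎

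Given an amplitude $\epsilon$, we set

$$\vartheta=\epsilon\delta^{-1/2},\qquad \Gamma=\epsilon^{3/2}\delta^{-1},\qquad \|v\|_\delta^2=\|v_q\|_3^2+\|v_p^\sharp\|^2+\delta\|v_p^S\|^2,$$

so that $\|v\|_Y\le\delta^{-1/2}\|v\|_\delta$. The parameter $\vartheta$ will always be small. Let $\mathcal B_0=\mathcal H''(t,0)$, and let $\mathcal B=\mathcal H''(t,z(t))$ along a curve with

$$|z|_{10}+|\dot z|_{10}\le A_0\epsilon.\tag{2.10}$$

We also allow $\mathcal B$ to be an average of such forms, in which case $q$ below is the averaged metric perturbation. With $f$ the potential of $v_p^S$, we have

$$\begin{aligned}(\mathcal B-\mathcal B_0)[v,v]&=2\mathcal R_q[f]+O(\vartheta)\|v\|_\delta^2,\\ (\dot{\mathcal B}-\dot{\mathcal B}_0)[v,v]&=2\mathcal R_{\dot q}[f]+O(\vartheta)\|v\|_\delta^2,\\ \|(\mathcal B-\mathcal B_0)v\|_*&\le C\vartheta\|v\|_\delta.\end{aligned}\tag{2.11}$$

To see this, apply Lemma 2 to the $pp$ block. Its Taylor remainder is $O(\epsilon^2)\|v_p\|^2=O(\vartheta^2)\|v\|_\delta^2$. By Lemma 1, the other blocks contribute $O(\epsilon)\|v_q\|_3\|v\|_Y$. The last line is also Lemma 1.

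From (1.3) and (2.8) we further obtain

$$\|\mathcal B_0v\|_*\le C_0\|v\|_\delta,\qquad -C_0\|v_q\|_3^2\le\dot{\mathcal B}_0[v,v]\le C_0\|v_q\|^2.\tag{2.12}$$

The upper bound holds because the symbol of $\dot{\mathcal B}_0$ is a polynomial in $k/a$ with negative leading coefficient.

Define

$$\mu=1+A_1\Gamma a^{-3},\qquad \mathcal X[v]=\|v\|_\delta^2+\mu^2\|v_p\|_{-3}^2,\qquad \mathcal E[v]=\tfrac12\mathcal B[v,v]+c_0\big(\|v_q\|^2+\mu^2\|v_p\|_{-3}^2\big).$$

**Lemma 3.** *Fix $c_0$ large. Given $A_0$ and a small $\eta>0$, there is $A_1\ge1$ such that, for $\vartheta$ sufficiently small,*

$$|(\mathcal B-\mathcal B_0)[v,v]|+|(\dot{\mathcal B}-\dot{\mathcal B}_0)[v,v]|\le\eta\mathcal X[v],\qquad C_0^{-1}\mathcal X\le\mathcal E\le C_0\mathcal X.\tag{2.13}$$

*If $Dv=J(\mathcal Bv+F)$, then*

$$\frac d{dt}\big(\mathcal E[v]+\langle F,v\rangle\big)\le\tfrac12\dot{\mathcal B}[v,v]+\langle\dot F,v\rangle+C_0\mu\big(\mathcal X[v]+\delta^{-1}\|F\|_*^2\big).\tag{2.14}$$

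*Proof.* For $|k|\ge1$ and any $\nu>0$,

$$\frac\epsilon{k^2}\le\frac\delta\nu+\frac{4\epsilon+4\nu^2\Gamma^2a^{-6}}{(1+k^2/a^2)^3}.\tag{2.15}$$

If $k^2\ge\nu\epsilon/\delta$, the first term suffices. Otherwise use $(1+k^2/a^2)^3\le4(1+k^6/a^6)$.

The curvature terms in (2.11) are bounded by $C\epsilon\sum_{k\ne0}k^{-2}|\hat v_p^S(k)|^2$. Taking first $\nu$ and then $A_1$ large proves the first part of (2.13). The second part follows from (2.8), since the terms with $c_0$ control the constant mode of $v_p$ and the lower-order potentials $V_1,V_2$.

The equation gives $\langle\mathcal Bv+F,\dot v\rangle=-3\langle v_p,\dot v_q\rangle$. Therefore

$$\frac d{dt}\big(\tfrac12\mathcal B[v,v]+\langle F,v\rangle\big)=\tfrac12\dot{\mathcal B}[v,v]+\langle\dot F,v\rangle-3\mathcal B[v,(0,v_p)]-3\langle F_p,v_p\rangle.\tag{2.16}$$

By (2.13) and polarization, the last two terms are at most $C_0(\mathcal X+\delta^{-1}\|F\|_*^2)$. By (2.11) and (2.12), the time derivatives of $\|v_q\|$ and $\|v_p\|_{-3}$ are at most $C_0\mathcal X^{1/2}+\|F\|_*$. For the latter, the damping $-3v_p$ compensates the change of the weight. Since $\dot\mu\le0$ and $\mu\|v_p\|_{-3}\le\mathcal X^{1/2}$, (2.14) follows. ∎

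## III. STABILITY OF THE DE SITTER SPACETIME IN THE GR LIMIT

We can now state the result. By a solution we mean a solution of (2.4) that is continuous in time with values in $H^{16}$ and lies in the small ball where Lemma 1 applies.

**Theorem.** *Assume (1.3).*

*(1) For each integer $\ell\ge16$ there are $s,c,C$, independent of $\xi$, with the following property. All admissible data with $\epsilon=|z(0)|_s\le c\,\epsilon_*$ generate a unique solution for all $t\ge0$, and there is a $q_\infty$ such that*

$$|z(t)|_\ell\le C\epsilon,\qquad \|q(t)-q_\infty\|_{H^\ell}+\|p(t)\|_{H^\ell}\le C\epsilon\,e^{-2t}.\tag{3.1}$$

*(2) There are $\ell_1$ and $r>0$, independent of $\xi$, with the following property. For every $s$ and $T>0$ there is $C'$ such that, for all sufficiently small $|\xi|$, some smooth admissible data with $|z(0)|_s\le C'\epsilon_*$ have no solution in $C([0,T];H^{\ell_1})$ that stays in the ball $|z|_{\ell_1}\le r$.*

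In particular, fix $s$ large, and let $\epsilon_{\rm crit}(\xi)$ be the supremum of the radii for which all admissible $H^s$ data give global solutions staying in that ball. Then

$$c\,\epsilon_*\le\epsilon_{\rm crit}(\xi)\le C'\epsilon_*\qquad(\xi\to0^-).\tag{3.2}$$

It is useful to begin with the linear problem. Let $U(t,t')$, $t\ge t'$, be the propagator of $Dv=J\mathcal B_0v$. There is an integer $d$, independent of $\xi$, such that

$$|U(t,t')v|_s\le C|v|_{s+d}.\tag{3.3}$$

To prove this, take one Fourier mode and write $\langle k\rangle^2=1+k^2$. For this mode,

$$C^{-1}a^{-2}\langle k\rangle^{-6}|v|_0^2\le\mathcal X\le C\langle k\rangle^6|v|_0^2$$

when $\mu=1$. Lemma 3 with $\mathcal B=\mathcal B_0$ and $\Gamma=0$ bounds the growth of $\mathcal X$ by a fixed power of $a$. While $a\le\langle k\rangle^6$, the amplification is therefore a fixed power of $\langle k\rangle$. Afterwards, (2.6) and (2.7) give $d|v|_0/dt\le Ca^{-1}\langle k\rangle^6|v|_0$, and the time integral of this coefficient is bounded. This proves (3.3).

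The nonlinear part $\mathcal N(z)=J(\mathcal H'(z)-\mathcal B_0z)$ satisfies, by Lemma 1,

$$|\mathcal N(z)-\mathcal N(\tilde z)|_s\le Ca^{-1}\big(|z|_{s+6}+|\tilde z|_{s+6}\big)|z-\tilde z|_{s+6}.\tag{3.4}$$

We treat the two sides of the threshold separately.

**Case 1) $\epsilon\le c\,\epsilon_*$.** Here $\Gamma\le c^{3/2}\ln(1/\delta)$ and $\vartheta\le Cc$.

We restrict $\mathcal H$ and the data to the modes $|k|\le k_{\max}$, so that (2.4) becomes an ordinary differential equation. The projection commutes with the decomposition of $p$ and increases none of our norms. All the preceding estimates thus hold uniformly in $k_{\max}$. The constraints (2.5) are not needed until the cutoff is removed.

For $\beta=(j,\alpha)$, write $Z^\beta=\partial_t^j\partial_x^\alpha$, and call $[\beta]=j+2|\alpha|$ its rank. Let $m$ be a multiple of 8 with

$$m\ge8\ell,\qquad m\ge48(C_1+2),$$

where $C_1$ is the constant in (3.10) below, which does not depend on $m$. Put $M=4m+8$. The remaining constants are chosen in the order $s,\ A_0,\ \eta,\ A_1,\ \kappa_0,\ A_2,\ c$.

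*Step 1: an approximate solution.* Set $z^{(0)}=0$ and

$$z^{(n+1)}(t)=U(t,0)z(0)+\int_0^tU(t,t')\,\mathcal N(z^{(n)}(t'))\,dt'.$$

Since $a^{-1}$ is integrable, (3.3) and (3.4) give by induction

$$|z^{(n)}-z^{(n-1)}|_{s-n(d+6)}\le C\epsilon^n\qquad(t\ge0,\ 1\le n\le M).$$

Their time derivatives obey the same bounds, at a cost of six spatial derivatives each. Thus $z_a=z^{(M)}$ satisfies $Dz_a=J(\mathcal H'(z_a)-\mathsf r)$, with $J\mathsf r=\mathcal N(z^{(M)})-\mathcal N(z^{(M-1)})$. For $s$ large,

$$|Z^\beta z_a|_{10}\le C\epsilon,\qquad |JZ^\beta\mathsf r|_{10}\le Ca^{-1}\epsilon^M\qquad([\beta]\le m+1).\tag{3.5}$$

Put $w=z-z_a$ and $w_\beta=Z^\beta w$. Since $w(0)=0$, computing time derivatives recursively from the equations gives $|w_\beta(0)|_{10}\le C\epsilon^M$ for $[\beta]\le m$.

Let $\kappa=\kappa_0\delta$, with $\kappa_0$ small. We work on an interval starting at $t=0$ on which

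$$|w_\beta|_{10}\le\epsilon\kappa^{m+1}\qquad\text{for }[\beta]\le(m+1)/2,\tag{3.6}$$

and we shall improve this bound. On this interval both $z$ and $z_a$ satisfy (2.10). We apply Lemma 3 with $\eta\le1/(m+1)$.

*Step 2: energies of high order.* Let $\mathcal B=\mathcal H''(z)$ and $\mathcal B_a=\mathcal H''(z_a)$, and define

$$Q=\mathcal H'(z)-\mathcal H'(z_a)-\mathcal B_aw=\int_0^1(1-\tau)\,\mathcal H'''(z_a+\tau w)[w,w]\,d\tau.$$

Because $\mathcal H$ is translation invariant, the chain rule applies to $\partial_x$ as well as to $\partial_t$. For $[\beta]\le m$ we obtain $Dw_\beta=J(\mathcal Bw_\beta+F_\beta)$, where

$$F_\beta=\sum_{\beta'<\beta}\binom\beta{\beta'}(Z^{\beta-\beta'}\mathcal B_a)w_{\beta'}+Q_\beta+Z^\beta\mathsf r,\qquad Q_\beta=Z^\beta Q-(\mathcal B-\mathcal B_a)w_\beta.\tag{3.7}$$

For $\beta\neq0$, the subtraction in $Q_\beta$ removes exactly the terms containing $w_\beta$. Each term of $Q_\beta$ or $\dot Q_\beta$ therefore contains at least two factors $w_{\beta'}$, each of rank at most $m$, with total rank at most $m+1$. All but the highest are covered by (3.6). Lemma 1 gives

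$$\|Q_\beta\|_*+\|\dot Q_\beta\|_*\le C\epsilon\kappa^{m+1}\sum_{[\beta']\le m}\|w_{\beta'}\|_Y.$$

The sum in (3.7) contains only factors of rank below $[\beta]$. So does its time derivative, apart from the single term $j\dot{\mathcal B}_aw_\beta$. This is where we use that a spatial derivative has rank two.

Define

$$W=\sum_{[\beta]\le m}\kappa^{2[\beta]}\mathcal X[w_\beta],\qquad \omega=\kappa_0W^{1/2}+\delta^{-1/2}\epsilon^M.$$

Since $\kappa^{[\beta]}\|w_\beta\|_Y\le\delta^{-1/2}W^{1/2}$, we have shown that

$$\kappa^{[\beta]}\big(\|F_\beta\|_*+\|\dot F_\beta-j\dot{\mathcal B}_aw_\beta\|_*\big)\le C\delta^{1/2}\omega.\tag{3.8}$$

The remaining terms in (2.14) satisfy, by (2.12) and (2.13),

$$\big(\tfrac12\dot{\mathcal B}+j\dot{\mathcal B}_a\big)[w_\beta,w_\beta]\le C_0\mathcal X[w_\beta]+jC_0\|(w_\beta)_q\|^2.\tag{3.9}$$

If $j\ge1$, let $\beta^-=(j-1,\alpha)$. Then $(w_\beta)_q=(\mathcal Bw_{\beta^-}+F_{\beta^-})_p$, so $\kappa^{[\beta]}\|(w_\beta)_q\|\le C\omega$.

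Now put

$$\widetilde W=\sum_{[\beta]\le m}\kappa^{2[\beta]}\big(\mathcal E[w_\beta]+\langle F_\beta,w_\beta\rangle\big)+A_2\delta^{-1}\epsilon^{2M}.$$

By (3.8), the terms with $F_\beta$ in this sum are $O(\omega W^{1/2})$. Summing (2.14) and using (3.8) and (3.9), we find

$$\frac{d\widetilde W}{dt}\le C_0\mu W+C\omega W^{1/2}+C\mu\omega^2.$$

Choose $\kappa_0$ small and $A_2$ large. Then $\widetilde W$ is comparable to $W+A_2\delta^{-1}\epsilon^{2M}$, and

$$\frac{d\widetilde W}{dt}\le C_1\mu\widetilde W.\tag{3.10}$$

All constants depending on $m$ have been absorbed by these two choices, so $C_1$ depends only on the couplings.

We have $\int_0^t\mu\le t+A_1\Gamma$ and $\widetilde W(0)\le Ce^{2A_1\Gamma}\delta^{-1}\epsilon^{2M}$. If $(C_1+2)A_1c^{3/2}\le1$, then $e^{(C_1+2)A_1\Gamma}\le\delta^{-1}$. Hence $W\le C\delta^{-2}\epsilon^{2M}a^{C_1}$, and

$$|w_\beta|_0\le C\Delta\,a^{1+C_1/2}\quad([\beta]\le m),\qquad \Delta\equiv\delta^{-m-2}\epsilon^M.\tag{3.11}$$

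*Step 3: removing the growth in time.* Let $\mathcal L=\sum_{[\beta]\le3m/4}|w_\beta|_0$. Apply $Z^\beta$ to

$$Dw=J\int_0^1\mathcal H''(z_a+\tau w)\,w\,d\tau+J\mathsf r.$$

Use (2.6) and the second bound in (2.7), with $v$ the factor $w_{\beta'}$ of highest rank. This gives

$$\dot{\mathcal L}\le Ca^{-1}\Big(\sum_{[\beta]\le3m/4}|w_\beta|_6+\epsilon^M\Big).$$

For these $\beta$, (3.11) controls $m/8$ further spatial derivatives. By interpolation and the choice of $m$,

$$|w_\beta|_6\le C\mathcal L^{1-48/m}\big(\Delta\,a^{1+C_1/2}\big)^{48/m}\le Ca^{1/2}(\mathcal L+\Delta).$$

Thus $\dot{\mathcal L}\le Ca^{-1/2}(\mathcal L+\Delta)$, and so $\mathcal L\le C\Delta$.

Since $\epsilon^2\le\delta$ and $M=4m+8$, we have $\Delta\le\epsilon^2\delta^{m+1}$. Also $3m/4\ge(m+1)/2+20$, so $\mathcal L$ controls the left side of (3.6). For $c$ small, (3.6) is therefore improved by a factor of two. By continuity, the truncated solution exists for all $t\ge0$, and $|z|_{3\ell}\le C\epsilon$.

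*Step 4: removing the cutoff.* These bounds are uniform in $k_{\max}$, and the equation bounds $\dot z$. By the Arzelà-Ascoli theorem, a subsequence converges locally uniformly in time, in $H^{3\ell-1}$, to a global solution of (2.4). This solution preserves (2.5).

Lemma 1 gives $\|\dot p+3p\|_{H^{\ell+6}}\le C\epsilon a^{-2}$, so $\|p\|_{H^{\ell+6}}\le C\epsilon a^{-2}$. Since $\dot q$ is linear in $p$, also $\|\dot q\|_{H^\ell}\le C\epsilon a^{-2}$. This proves (3.1).

Finally, suppose a second solution agrees with this one at some time. By continuity it satisfies (2.10) for a short while afterwards, provided $A_0$ was chosen with a margin. The difference solves $Dv=J\mathcal Bv$, with $\mathcal B$ an averaged Hessian. Lemma 3 with $F=0$ shows that it vanishes. This proves part (1).

**Case 2) $\epsilon=A^{2/3}\epsilon_*$ with $A$ large.** Now $\Gamma=A\ln(1/\delta)$. We fix $A$ at the end and let $\delta\to0$, so that $\Gamma\to\infty$ and $\vartheta\Gamma\to0$. The constants below do not depend on $A$.

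Put $\ell_1=16+2(d+6)$, and let $r$ be small enough for (3.4) to apply at the regularities used below. We may assume $s\ge\ell_1$ and $T\le1$. We construct two sets of data and show that they cannot both have solutions staying in the ball.

*Step 1: the data.* Let $L=\mathcal H_{qq}(t,0)+c_2$, where $c_2>0$ is chosen so that $\langle Lq,q\rangle$ is comparable to $\|q\|_3^2$. This is a Fourier multiplier which acts as a scalar on each of the three parts of $q$. Define

$$u=\cos x_1\,\mathrm{diag}(0,1,1),\qquad n=\Big\lfloor\tfrac14\sqrt{\epsilon/\delta}\Big\rfloor,\qquad f=\varphi\,[\cos nx_1-\cos(n+1)x_1],$$

with $\varphi=\epsilon^2n^{-s-2}$. Note that $n^3$ is comparable to $\Gamma\delta^{-1/2}$. With $p^S$ the scalar tensor generated by $f$, take

$$z_1(0)=(\epsilon u,\ b_1I),\qquad z_2(0)=\big(\epsilon u-c_1\Gamma L^{-1}p^S,\ p^S+b_2I\big),\tag{3.12}$$

where $c_1>0$ is a small constant.

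The first constraint in (2.5) holds because the data depend only on $x_1$ and are even. The second has the form $6|\mathbb T^3|\,b_i+O(\epsilon^2+b_i^2)=0$, and the implicit function theorem determines $b_i=O(\epsilon^2)$. Both data sets are smooth and admissible, with $|z_i(0)|_s\le C\epsilon$ and $|z_2(0)-z_1(0)|_s\le C\epsilon^2$.

*Step 2: a bound on the solutions.* Suppose both data sets have solutions on $[0,T]$ with $|z_i|_{\ell_1}\le r$. Duhamel's formula, (3.3), (3.4) and interpolation give

$$|z_i(t)|_{16}\le C\epsilon+C\int_0^t|z_i|_{22+d}^2\,dt'\le C\epsilon+Cr\int_0^t|z_i|_{16}\,dt'.$$

Hence $|z_i|_{16}\le C\epsilon$, and (2.10) holds. The difference $w=z_2-z_1$ solves

$$Dw=J\mathcal Bw,\qquad \mathcal B=\int_0^1\mathcal H''(z_1+\tau w)\,d\tau.$$

Introduce

$$y^2=\langle L^{-1}w_p,w_p\rangle,\quad \bar y^2=\langle Lw_q,w_q\rangle,\quad h=\|w_q\|,\quad E=\mathcal B[w,w],\quad G=-\langle w_p,w_q\rangle,\quad \rho=G/y^2.$$

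The Cauchy-Schwarz inequality gives $|\rho|\le\bar y/y$. For $t\le1$, $\mu$ is comparable to $\Gamma$. Writing $\mathcal X=\mathcal X[w]$, we obtain from (2.11)–(2.13) and (2.16)

$$\mathcal X\le C(E+h^2+\Gamma^2y^2),\qquad |\dot E|\le C\mathcal X,\qquad |\dot h|\le C\mathcal X^{1/2}.\tag{3.13}$$

By (2.11), $(\mathcal Bw)_q=Lw_q-c_2w_q$ up to an error of size $C\vartheta\mathcal X^{1/2}$ in $\|\cdot\|_{-3}$. The equation also gives the exact identity $\dot G=2\langle(\mathcal Bw)_q,w_q\rangle-E-3G$. Therefore

$$\frac{d\,y^2}{dt}=2G+O\big(y^2+hy+\vartheta\mathcal X^{1/2}y\big),\qquad \dot G=2\bar y^2-E-3G+O\big(h^2+\vartheta\mathcal X\big).\tag{3.14}$$

*Step 3: the initial energy is negative.* Subtract the Hamiltonian constraints for the two data sets. By Lemma 1, $|b_2-b_1|\le C\epsilon\|w(0)\|_Y$. The nonconstant part of $w(0)$ has $Y$ norm at most $Cn^3y$, and $\epsilon n^3\le C\vartheta\Gamma\to0$. Hence $|b_2-b_1|=o(y)$. At $t=0$, it follows that $y^2$ is comparable to $\varphi^2n^{-2}$, and

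$$\rho,\ \bar y/y=(1+o(1))\,c_1\Gamma,\qquad h=o(y),\qquad \|w\|_\delta^2\le C\Gamma^2y^2.\tag{3.15}$$

Since $R'_{11}[u]=\cos x_1$, direct integration gives

$$\delta\|p^S\|^2+\epsilon\mathcal R_u[f]=|\mathbb T^3|\,\varphi^2\Big[\delta\big(n^4+(n+1)^4\big)-\frac\epsilon2n(n+1)\Big]\le-\frac14|\mathbb T^3|\,\varphi^2\epsilon n^2.$$

Because $\epsilon n^4$ is comparable to $\Gamma^2$, the right side is at most $-c_3\Gamma^2y^2$, with $c_3>0$ independent of $c_1$. The averaged metric perturbation in $\mathcal B$ is $\epsilon u+O(\epsilon^2)$, and the $O(\epsilon^2)$ part contributes only $O(\vartheta^2)\|w\|_\delta^2$. Thus (2.8), (2.11) and (3.15) give

$$E(0)\le\big(c_1^2-2c_3+o(1)\big)\Gamma^2y^2<0,\tag{3.16}$$

once $c_1^2\le c_3$.

*Step 4: exponential growth.* Consider an interval starting at $t=0$ on which

$$\rho\ge\tfrac12c_1\Gamma,\qquad h^2\le\Gamma y^2,\qquad E\le\Gamma^2y^2.\tag{3.17}$$

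These inequalities are strict initially. On this interval (3.13) gives $\mathcal X\le C\Gamma^2y^2$. Then (3.14) gives

$$\dot y/y\ge\rho-C\Gamma^{1/2}-C\vartheta\Gamma\ge\tfrac14c_1\Gamma.\tag{3.18}$$

Consequently $\int_0^ty\le Cy(t)/\Gamma$ and $\int_0^ty^2\le Cy(t)^2/\Gamma$. Integrating (3.13), and using (3.15) and (3.16), we find

$$h\le Cy,\qquad E\le C\Gamma y^2.$$

For large $\Gamma$, these improve the last two bounds in (3.17). Inserting them in (3.14), and using $\rho\le\bar y/y\le C\Gamma$, we obtain

$$\dot\rho\ge2\big(\bar y^2/y^2-\rho^2\big)-C\Gamma-C\vartheta\Gamma^2\ge-C\Gamma.$$

Hence $\rho\ge\frac34c_1\Gamma$ for $t\le T_0$, where $T_0>0$ is independent of $A$ and $\delta$. By continuity, (3.17) and (3.18) hold up to $T_1=\min(T,T_0)$.

For small $\delta$ we have $y(0)\ge C^{-1}\epsilon^2n^{-s-3}\ge\delta^{s+5}$. Therefore

$$y(T_1)\ge\delta^{\,s+5-c_1AT_1/4}.$$

Choose $A>4(s+5)/(c_1T_1)$. The right side then diverges as $\delta\to0$, whereas Step 2 gives $y\le C\epsilon$. This contradiction shows that at least one of the data sets (3.12) has the property asserted in part (2). The theorem is proved. ∎

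## IV. CONCLUSIONS

We have determined how the nonlinear stability of the de Sitter spacetime depends on $\xi$ near its GR value, in the projectable HL theory with the full potential. The radius of stability is comparable to $(|\xi|\ln|\xi|^{-1})^{2/3}$. Below the threshold, (3.1) shows that $K^i_j-H\delta^i_j$ and the spatial curvature decay like $a^{-2}$. The linear stability found in [6,7] therefore persists nonlinearly for every $\xi<0$ under (1.3), but it is not uniform in $\xi$.

The two halves of the theorem bear differently on the proposed Vainshtein mechanism [8,10,11]. Nothing breaks down classically at the amplitude $|\xi|$. Step 3 of Case 1 shows that the perturbative iterate $z^{(M)}$ approximates the true solution up to the amplitude $c\,\epsilon_*$, with constants independent of $\xi$. However, there is no fixed Sobolev neighborhood of de Sitter in which solutions stay close to it uniformly as $\xi\to0^-$. This does not contradict the gradient expansion. The growing waves have wavenumbers of order $|\xi|^{-1/6}$, up to a logarithm, and lie far inside the horizon.

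The result is classical and concerns the vacuum theory on a torus. The constants depend on the size of the torus and on $\zeta/H$, so we draw no numerical bound on $\xi$ from it. We have not optimized the number of derivatives, and we make no claim for $\xi\ge0$. The fate of the unstable data, and the effect of matter on the threshold, remain open.
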